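\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\spK}{\mathcal K}
\newcommand{\Lap}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\iu}{\mathrm i}
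\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Near instance optimality of the Lanczos method\\ among all matrix--vector algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lanczos method is the usual way to compute $f(A)\vb$ for a large Hermitian positive definite matrix $A$. For Stieltjes functions, its error is known to be within a factor of order $\sqrt{\kappa(A)}$ of the best error attainable in the Krylov subspace. This leaves open whether a method that works outside that subspace, for instance by random probing or deflation, can be much faster on the same problem. We compare Lanczos with all adaptive randomized algorithms, including those that know the eigenvalues of $A$ and the spectral weights of $\vb$ in advance. If such an algorithm uses $q\ge1$ matrix--vector products and attains error $\eps$ with constant probability on a randomly rotated copy of $(A,\vb)$, then $4q+1$ Lanczos steps attain error $O(q^2\sqrt{\kappa(A)}\,\eps)$. This holds for every $\vb$ if $A$ has no simple eigenvalue. For random $\vb$ it holds for every $A$, with an additional factor $\sqrt{nq}$. No relation between $q$ and the dimension $n$ is assumed. The result extends to the square root and the logarithm. For an arbitrary function and any Hermitian matrix whose eigenvalues have multiplicity at least three, we prove a similar guarantee for the best Krylov approximation, with a logarithmic factor in the number of steps.
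\end{abstract}

\section{Introduction}\label{sec:intro}

Sampling from Gaussian distributions, solving fractional diffusion problems and many other tasks require the vector $f(A)\vb$ for a Hermitian matrix $A\in\C^{n\times n}$ and a vector $\vb\in\C^n$. Often $A$ can only be accessed through products with vectors, and the number of these products is the natural measure of cost.

The standard algorithm in this situation is the Lanczos method \cite{DK89,Saad92}. Let $\|\vb\|=1$, where $\|\cdot\|$ is the Euclidean norm, and let $\Pi_k$ denote the polynomials of degree at most $k$. With $m$ products, the method builds an orthonormal basis $V_m=[\vv_1,\dots,\vv_m]$ of
\[
\spK_m(A,\vb)=\{p(A)\vb: p\in\Pi_{m-1}\}
\]
and returns
\[
\vf_m=V_m f(V_m^*AV_m)V_m^*\vb .
\]
The approximation is exact when $m$ reaches the invariance index $M$, which is the number of distinct eigenvalues that occur in $\vb$. We put $\vf_m=f(A)\vb$ for $m\ge M$.

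Following \cite{ACGMM24}, the method is called \emph{near instance optimal} if
\begin{equation}\label{eq:krylovopt}
\|f(A)\vb-\vf_m\|\le C\min_{\vx\in\spK_m(A,\vb)}\|f(A)\vb-\vx\|
\end{equation}
with a moderate constant $C$. Schweitzer \cite{Schweitzer25} proved such a bound for positive definite $A$ and Stieltjes functions
\begin{equation}\label{eq:stieltjes}
f(z)=\int_0^\infty\frac{\dd\mu(t)}{z+t},\qquad \mu\ge0,\quad \int_0^\infty\frac{\dd\mu(t)}{1+t}<\infty .
\end{equation}

The interest in \eqref{eq:krylovopt} comes from the observation that Lanczos is hard to beat. However, \eqref{eq:krylovopt} only restricts competitors whose output lies in $\spK_m(A,\vb)$. It does not apply to block methods with random starting vectors, to randomized deflation, or to preconditioners learned from products with $A$. Such methods are meant to exploit outliers and clusters in a particular spectrum, so worst case lower bounds do not describe their limits either. We therefore ask whether Lanczos is near optimal on a given instance among \emph{all} algorithms, in the following sense.

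\begin{definition}\label{def:algorithm}
An \emph{algorithm with $q$ products} consists of a random seed $\varsigma$, independent of the input, and everywhere defined Borel maps $\varphi_1,\dots,\varphi_{q+1}$ with values in $\C^n$. On input $(A,\vb)$ it forms
\[
\vz_t=\varphi_t(\varsigma,\vb,A\vz_1,\dots,A\vz_{t-1}),\qquad t=1,\dots,q+1,
\]
and returns $\vx=\vz_{q+1}$. It \emph{attains error $\eps$ with probability $\delta$ on $(f,A,\vb)$} if its output on the input $(UAU^*,U\vb)$ satisfies
\[
\Prob\big(\|\vx-Uf(A)\vb\|\le\eps\big)\ge\delta ,
\]
where $U$ is a Haar distributed unitary matrix.
\end{definition}

The algorithm may be designed for the single instance $(f,A,\vb)$. It may thus use all eigenvalues, their multiplicities and the weight of $\vb$ in each eigenspace, and computation between products is free. The rotation only hides the coordinate system. Without it, the answer could be stored in the algorithm. The same device, with permutations, is used to define instance optimality in computational geometry \cite{ABC17}. The rotation has no effect on the error distribution of a unitarily invariant method, such as Lanczos or block Lanczos with Gaussian probes.

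Our main result, Theorem~\ref{thm:main}, shows for Stieltjes functions that Lanczos matches every such algorithm after $4q+1$ steps, up to an explicit factor in the error. It applies to every $\vb$ when the eigenvalues of $A$ are multiple, and to every positive definite $A$ when $\vb$ is random. Theorem~\ref{thm:general} treats arbitrary functions and indefinite matrices.

Section~\ref{sec:existing} reviews earlier work. The main result is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:extension} extends it to other functions. Section~\ref{sec:examples} contains examples and Section~\ref{sec:conclusions} lists what remains open. All arithmetic is exact.

\section{Existing optimality results and lower bounds for $f(A)\vb$}\label{sec:existing}

Within the Krylov subspace, the model result is the optimality of the conjugate gradient method in the $A$-norm. Amsel, Chen, Greenbaum, Musco and Musco \cite{ACGMM24} obtained a version of \eqref{eq:krylovopt} for rational functions. For $z^{\pm1/2}$ they proved bounds in terms of uniform approximation on the spectrum, for which we write
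\[
E_k=\min_{p\in\Pi_k}\ \max_{z\in\spec(A)}|f(z)-p(z)| .
\]
Schweitzer \cite{Schweitzer25} established \eqref{eq:krylovopt} with $C=1+\kappa(A)^2$ when $f(z)$ or $f(z)/z$ is a Stieltjes function. Here $\kappa(A)=\lambda_{\max}/\lambda_{\min}$. Chen and Persson \cite{CP26} reduced the constant to
\[
c(A)=\tfrac12\big(\kappa(A)^{1/2}+\kappa(A)^{-1/2}\big)
\]
and showed that this value is optimal for the class.

For deterministic algorithms, the classical adversary argument shows that Krylov information for linear systems is optimal up to a factor two in the number of products \cite{Chou87,NY83}. The adversary chooses the rotation in response to the queries, so the argument does not cover randomized algorithms on an input that is fixed in advance.

Randomized lower bounds for linear systems were proved with particular random matrix ensembles in \cite{BHSW20,Simchowitz18}. Chewi, de Dios Pont, Li, Lu and Narayanan \cite{CDLLN24} showed that, for $q^2<n$, an adaptive algorithm on a randomly rotated matrix can be simulated by a block Krylov method with block size and depth about $q$. Building on this, Derezi\'nski, Epperly and Meyer \cite{DEM26} determined the worst case complexity of linear systems up to constants; see also \cite{CEMMU26,Shamir26}.

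The result closest to ours is in \cite[Section~2]{DEM26}. Suppose that polynomials of degree $k$ cannot approximate $f$ to relative accuracy $\alpha$ on a bounded real set, and that $n\gtrsim k^6/\alpha^2$. Then $\lfloor k/2\rfloor$ products are needed to estimate $\tr f(A)$, and hence to compute $f(A)\vb$ accurately, for all symmetric matrices with spectrum in that set. The hard matrices are constructed in the proof and have large, specially chosen multiplicities. Our bounds hold for a prescribed spectrum in its own dimension, and they can follow the weights of a prescribed $\vb$. The block Krylov simulation is not suited to this purpose, because it gives the competitor about $q^2$ products.

Our proof extracts polynomials from the success probabilities of an algorithm. In this respect it resembles the polynomial method for quantum query complexity \cite{BBCMW01}. The identities we use to exchange one eigenvalue for another are matrix analogues of knot insertion for B-splines, whose connection with unitary orbits is described in \cite{Olshanski13}.

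\section{Near instance optimality among all algorithms for Stieltjes functions}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A\in\C^{n\times n}$ be Hermitian positive definite, let $f$ be a Stieltjes function, and let $q\ge0$, $\eps>0$ and $0<\delta\le1$.
\begin{enumerate}
\item[(i)] Suppose that $A$ has no simple eigenvalue, and let $\|\vb\|=1$. If an algorithm with $q$ products attains error $\eps$ with probability $\delta$ on $(f,A,\vb)$, then
\begin{equation}\label{eq:main1}
\|f(A)\vb-\vf_{4q+1}\|\le c(A)\,(2q+1)^2\,\frac{\eps}{\delta^2}.
\end{equation}
\item[(ii)] Let the multiplicities be arbitrary. Suppose that an algorithm with $q$ products attains error $\eps$ with probability $\delta$ when the input vector is drawn uniformly from the unit sphere, independently of $U$. Then, for every unit vector $\vb$,
\begin{equation}\label{eq:main2}
\|f(A)\vb-\vf_{4q+1}\|\le c(A)\,E_{4q}\le 3\,c(A)\sqrt n\,(2q+1)^{5/2}\,\frac{\eps}{\delta^2}.
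\end{equation}
\end{enumerate}
\end{theorem}

The proof uses four auxiliary results. Proposition~\ref{prop:lanczos} reduces the Lanczos error to one scalar. Lemma~\ref{lem:transfer} relates the runs of one algorithm on different inputs. Lemma~\ref{lem:relation} uses it to obtain polynomials $p,r$ such that $p+fr$ is small while $r$ is not small at a prescribed real point. By itself this is only a rational approximation, which can be far better than any polynomial one. Lemma~\ref{lem:rigidity} removes that advantage by slightly perturbing $f$.

The proposition is a variant of the bound of Chen and Persson \cite{CP26}. Like theirs, it rests on the error representation in \cite{FGS14}.

\begin{proposition}\label{prop:lanczos}
Let $A$ be Hermitian positive definite, let $f$ be a Stieltjes function and let $1\le m<M$. Then
\[
\|f(A)\vb-\vf_m\|\le c(A)\,|\vv_{m+1}^*f(A)\vb|\le c(A)\,E_{m-1}.
\]
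Moreover, $\vv_{m+1}^*(A+tI)^{-1}\vb$ is real, nonzero and of constant sign for $t\ge0$.
\end{proposition}

\begin{proof}
Write $\vv=\vv_{m+1}=\pi_m(A)\vb$. The polynomial $\pi_m$ is real, and its $m$ zeros are the Ritz values, which are positive. The function $(1-\pi_m(z)/\pi_m(-t))/(z+t)$ lies in $\Pi_{m-1}$ and interpolates $1/(z+t)$ at these zeros. Since $\vv\perp\spK_m(A,\vb)$, we get
\[
\vv^*(A+tI)^{-1}\vb=\vv^*(A+tI)^{-1}\vv/\pi_m(-t),
\]
which proves the last assertion.

The vector $\vf_m$ is given by the polynomial that interpolates $f$ at the Ritz values \cite{Saad92}. Hence
\[
f(A)\vb-\vf_m=\pm g(A)\vv,\qquad g(z)=\int_0^\infty\frac{\dd\mu(t)}{|\pi_m(-t)|(z+t)},
\]
and $\gamma:=|\vv^*f(A)\vb|=\vv^*g(A)\vv$. As $g(z)$ is nonincreasing and $zg(z)$ is nondecreasing, the spectrum of $g(A)$ lies in an interval $[a,\kappa a]$, where $\kappa=\kappa(A)$. Thus $(g(A)-aI)(g(A)-\kappa aI)$ is negative semidefinite, and
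\[
\|g(A)\vv\|^2\le(1+\kappa)a\gamma-\kappa a^2\le\frac{(1+\kappa)^2}{4\kappa}\gamma^2=c(A)^2\gamma^2 .
\]
Finally, $\gamma=|\vv^*(f-p)(A)\vb|$ for every $p\in\Pi_{m-1}$, so $\gamma\le E_{m-1}$.
\end{proof}

We now fix $n$, $q$ and an algorithm, and describe its runs in the eigenbasis. An \emph{experiment} consists of a real diagonal $n\times n$ matrix $\Lambda$, a probability measure $\varrho$ on $\C^n$, a \emph{weight} $\omega(\vw,Y)\in\C$ and a \emph{label} $\theta(\vw,Y)\in\R^k$. Weight and label are continuous functions of $\vw\in\C^n$ and $Y\in\C^{n\times(q+1)}$. To perform the experiment, we draw $\vw$ from $\varrho$ and an independent Haar matrix $U$, run the algorithm on $(U\Lambda U^*,U\vw)$, and set
\[
Y=U^*[\vz_1,\dots,\vz_q,\vx].
\]
The matrix $\Lambda$ need not be positive definite, and the algorithm need not be accurate on it.

Let $Y'$ consist of the first $q$ columns of $Y$, and let $\xi_1,\dots,\xi_n$ be the entries of the last column. Put
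\[
X=[\vw,\,Y,\,\Lambda Y'],\qquad \Gamma=X^*X .
\]
Thus $\Gamma$ contains the inner products of all vectors that the algorithm sees. For Hermitian $\Xi$ of order $2q+2$ and $s\in\R^k$, the \emph{transform} of the experiment is
\[
\Lap(\Xi,s)=\iint\omega\,\exp\big(-\tr(\Xi\Gamma)-s^T\theta\big)\dd Y\dd\varrho(\vw),
\]
where $\mathrm dY$ is Lebesgue measure. The transform does not involve the algorithm.

\begin{lemma}\label{lem:transfer}
Consider $J$ experiments with the same $k$, and let $W\subseteq\C^J$ be a subspace over $\R$. Suppose that, for all $(\Xi,s)$ in a nonempty open set, the transforms converge absolutely and $(\Lap_j(\Xi,s))_j\in W$. Then, for every algorithm with $q$ products,
\[
\big(\E_j[\omega_j\,h(\Gamma_j,\theta_j)]\big)_j\in W
\]
for each bounded real Borel function $h$ for which all the products $\omega_jh(\Gamma_j,\theta_j)$ are bounded.
\end{lemma}

\begin{proof}
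It suffices to treat a hyperplane $\{v:\re\sum_jc_jv_j=0\}$. After replacing $\omega_j$ by $\re(c_j\omega_j)$, the weights are real, $\sum_j\Lap_j=0$, and we must show
\begin{equation}\label{eq:sumzero}
\sum_j\E_j[\omega_jh(\Gamma_j,\theta_j)]=0 .
\end{equation}
We may assume that $h$ is continuous with compact support. The general case then follows from the uniqueness of Radon measures and dominated convergence. Since $\tr\Gamma_j\ge\|\vw\|^2+\|Y\|_F^2$, each integrand in \eqref{eq:sumzero} is now continuous with compact support in $(\vw,Y)$. By conditioning on the seed we may also assume that the algorithm is deterministic.

Let $\rho_j$ be the image of the signed measure $\omega_j\dd Y\dd\varrho_j$ under $(\Gamma_j,\theta_j)$. Its Laplace transform is $\Lap_j$. By uniqueness of the Laplace transform, $\sum_j\rho_j=0$.

Suppose first that the maps $\varphi_t$ are continuous. Modify the algorithm by adding independent complex Gaussian noise with covariance $\eta^2I$ to each $\vz_t$, including the output. Given $(U,\vw)$, the matrix $[\vz_1,\dots,\vz_{q+1}]$ then has the density
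\[
\prod_{t=1}^{q+1}(\pi\eta^2)^{-n}\exp\Big(-\eta^{-2}\big\|\vz_t-\varphi_t(U\vw,U\Lambda U^*\vz_1,\dots,U\Lambda U^*\vz_{t-1})\big\|^2\Big).
\]
Hence $Y$ has conditional density $\psi(UX)$, where the bounded continuous function $\psi$ depends only on the algorithm and on $\eta$. Two matrices of the same size with the same Gram matrix differ by a unitary factor on the left. The average of $\psi(UX)$ over $U$ is therefore a bounded Borel function $\Psi(\Gamma)$, and $\Psi$ is the same in all experiments. The left side of \eqref{eq:sumzero} equals $\sum_j\int h\Psi\dd\rho_j=0$. As $\eta\to0$, the noisy run converges to the original one, and \eqref{eq:sumzero} follows by bounded convergence.

Now let the $\varphi_t$ be Borel. Let $m_t$ be the sum, over the $J$ experiments, of the laws of the argument of $\varphi_t$. By the theorems of Lusin and Tietze, $\varphi_t$ agrees with a continuous map outside a set of $m_t$-measure at most $\eta$. In each experiment, the algorithm formed by these continuous maps makes the same run as the original one with probability at least $1-(q+1)\eta$. Letting $\eta\to0$ proves \eqref{eq:sumzero}.
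\end{proof}

The transforms we need factor over the rows $Y_i$ of $Y$. Indeed,
\begin{equation}\label{eq:rows}
\tr(\Xi\Gamma)=\sum_i(w_i,Y_i)\,H(\lambda_i)\,(w_i,Y_i)^*,
\end{equation}
where
\[
H(z)=L(z)\,\Xi\,L(z)^T,\qquad
L(z)=\begin{bmatrix}1&0&0&0\\0&I_q&0&zI_q\\0&0&1&0\end{bmatrix}.
\]
If $\Xi$ is positive definite, then so is $H(z)$ for real $z$. The entry $(i,j)$ of $H(z)$ has degree at most $\iota_i+\iota_j$, where $\iota_i=1$ for the $q$ middle indices and $\iota_i=0$ otherwise. Consequently,
\begin{equation}\label{eq:minors}
\text{every minor of $H(z)+H_0$ lies in $\Pi_{2q}$, for every constant matrix $H_0$.}
\end{equation}

In the next lemma we write $\vb=\sum_{i=1}^Mw_i\vu_i$, where $w_i>0$ and the $\vu_i$ are unit eigenvectors for distinct eigenvalues $\lambda_1,\dots,\lambda_M$.

\begin{lemma}\label{lem:relation}
Let $A$ be Hermitian, let $\lambda_1,\dots,\lambda_M$ be multiple eigenvalues, and let $\phi_1,\dots,\phi_M\in\C$. Suppose that an algorithm with $q$ products, run on $(UAU^*,U\vb)$, returns a vector within distance $\eps$ of $U\sum_i\phi_iw_i\vu_i$ with probability at least $\delta$. Then for every $y\in\R$ there are $p,r\in\Pi_{2q}$, with $r$ real, such that
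\begin{equation}\label{eq:relation}
r(y)\ge\delta,\qquad\sum_{i=1}^Mw_i^2\,|p(\lambda_i)+\phi_ir(\lambda_i)|^2\le(2q+1)\eps^2 .
\end{equation}
If each $\lambda_i$ has multiplicity at least three, we may also require $0\le r(\lambda_i)\le1$ for $i=1,\dots,M$.
\end{lemma}

\begin{proof}
Complete the $\vu_i$ to an orthonormal eigenbasis with $\lambda_{M+i}=\lambda_i$, and also $\lambda_{2M+i}=\lambda_i$ in the case of multiplicity three. All experiments use the fixed vector $\vw=(w_1,\dots,w_M,0,\dots,0)^T$. Put $d_i=\xi_i-\phi_iw_i$ for $i\le M$ and $d_i=\xi_i$ for $i>M$. For $j=1,\dots,M$ we use the following matrices and labels.
\begin{itemize}
\item Experiment $0$ has the eigenvalues of $A$ and the label $\theta=\sum_{i\le2M}|d_i|^2$.
\item In experiment $j$, the eigenvalue $\lambda_{M+j}$ is replaced by $y$ and the term $|d_{M+j}|^2$ is omitted from $\theta$.
\item In experiment $j'$, used only for multiplicity three, $\lambda_{2M+j}$ is replaced by $y$ and $\theta$ is as in experiment $0$.
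\end{itemize}
We write $\Lap_j[\omega]$ for the transform with weight $\omega$, and take $\Xi$ positive definite and $s>0$.

Split off the first row and column of $H$, so that $H=\left[\begin{smallmatrix}*&k\\k^*&K\end{smallmatrix}\right]$. Let $\ve$ be the last unit vector of $\R^{q+1}$. By \eqref{eq:minors} and Cramer's rule, the functions
\[
D_s(z)=\det\big(K(z)+s\ve\ve^T\big),\qquad D_0(z)=\det K(z),\qquad P(z)=k(z)\adj(K(z))\,\ve
\]
lie in $\Pi_{2q}$. The first two are positive on $\R$.

By \eqref{eq:rows}, each transform is a product of Gaussian integrals over the rows. A row with $w_i=0$ and eigenvalue $z$ contributes $\pi^{q+1}/D_s(z)$ if it occurs in $\theta$, and $\pi^{q+1}/D_0(z)$ if it does not. With $Z=\Lap_0[1]/D_0(y)>0$ we obtain
\begin{equation}\label{eq:transforms}
\Lap_0[1]=ZD_0(y),\qquad\Lap_j[1]=ZD_s(\lambda_j),\qquad\Lap_{j'}[1]=ZD_0(\lambda_j).
\end{equation}

For a row $j\le M$, the integrand is proportional to a Gaussian density. Its mean $\widehat Y$ minimizes the quadratic form in the exponent, so
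\[
w_jk(\lambda_j)+\widehat YK(\lambda_j)+s\,\widehat d\,\ve^T=0,\qquad\text{where }\widehat d=\widehat Y\ve-\phi_jw_j .
\]
Multiply on the right by $\adj(K)\ve$ and use $D_s=D_0+s\,\ve^T\adj(K)\ve$. This gives
\[
\widehat d\,D_s(\lambda_j)=-w_j\big(P(\lambda_j)+\phi_jD_0(\lambda_j)\big).
\]
Since $\Lap_j[d_j]=\widehat d\,\Lap_j[1]$, the factor $D_s(\lambda_j)$ in \eqref{eq:transforms} cancels the denominator of $\widehat d$:
\begin{equation}\label{eq:mean}
\Lap_j[-d_j]=Zw_j\big(P(\lambda_j)+\phi_jD_0(\lambda_j)\big).
\end{equation}

Thus the vector with entries $\Lap_0[1]$, $\Lap_j[-d_j]$ and $\Lap_{j'}[1]$ always lies in the space of vectors with entries $r(y)$, $w_j(p(\lambda_j)+\phi_jr(\lambda_j))$ and $r(\lambda_j)$, where $p,r\in\Pi_{2q}$ and $r$ is real. Let $h$ be the indicator of $\theta\le\eps^2$. Lemma~\ref{lem:transfer} yields such a pair $p,r$ with
\[
r(y)=\E_0[h]\ge\delta,\qquad w_j\big(p(\lambda_j)+\phi_jr(\lambda_j)\big)=-\E_j[hd_j],
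\]
and, for multiplicity three, $r(\lambda_j)=\E_{j'}[h]\in[0,1]$.

It remains to bound $\sum_j|\E_j[hd_j]|^2$, whose terms belong to different experiments. Fix $i\le M$. The ratio $\Lap_j[|d_i|^2]/\Lap_j[1]$ involves only row $i$, so it does not depend on $j$. By \eqref{eq:transforms} and Lemma~\ref{lem:transfer}, the nonnegative numbers $\E_j[h|d_i|^2]$, $j=1,\dots,M$, are the values at $\lambda_j$ of a polynomial in $\Pi_{2q}$. Proposition~\ref{prop:standard}(a) gives a set $F$ of at most $2q+1$ indices, independent of $i$, with $\E_i[h|d_i|^2]\le\sum_{j\in F}\E_j[h|d_i|^2]$. Therefore
\[
\sum_{i=1}^M|\E_i[hd_i]|^2\le\sum_{i=1}^M\E_i[h|d_i|^2]\le\sum_{j\in F}\E_j[h\theta]\le(2q+1)\eps^2 .\qedhere
\]
\end{proof}

The last lemma is where the Stieltjes property enters the lower bound.

\begin{lemma}\label{lem:rigidity}
Let $f$ be a Stieltjes function and let $\lambda_1,\dots,\lambda_N>0$ be distinct. Let $\sigma(g)=\sum_i\sigma_ig(\lambda_i)$ be a real functional that vanishes on $\Pi_{4q}$ and satisfies $\sigma\big(\frac1{z+t}\big)>0$ for all $t\ge0$. Assume $\gamma:=\sigma(f)>0$. For $\eta>0$ and $a_1,\dots,a_N>0$ put
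\[
\phi_i=f(\lambda_i)+\eta\,\sigma_i/a_i .
\]
Then there is a point $y\le0$ such that all real $p,r\in\Pi_{2q}$ satisfy
\begin{equation}\label{eq:rigidity}
r(y)^2\le\frac{2q+1}{4\gamma\eta}\sum_{i=1}^Na_iu_i^2,\qquad\text{where }u_i=p(\lambda_i)+\phi_ir(\lambda_i).
\end{equation}
If no $\sigma_i$ vanishes, the map $(p,r)\mapsto u$ is injective.
\end{lemma}

\begin{proof}
Define the positive measure $\dd\nu(t)=\sigma\big(\frac1{z+t}\big)\dd\mu(t)$. For $g\in\Pi_{4q}$, the functional $\sigma$ annihilates $(g(z)-g(-t))/(z+t)$. Hence
\begin{equation}\label{eq:nu}
\sigma(fg)=\int_0^\infty g(-t)\dd\nu(t),
\end{equation}
and the integral converges absolutely. In particular $\nu$ has mass $\gamma$. Since $\sigma(pr)=0$,
\begin{equation}\label{eq:energy}
\sum_i\sigma_ir(\lambda_i)u_i=\int_0^\infty r(-t)^2\dd\nu(t)+\eta\sum_i\frac{\sigma_i^2}{a_i}r(\lambda_i)^2 .
\end{equation}
Each term on the left is at most $\eta\sigma_i^2r(\lambda_i)^2/a_i+a_iu_i^2/(4\eta)$. The values $r(\lambda_i)$ thus cancel, and we are left with
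\[
\int_0^\infty r(-t)^2\dd\nu(t)\le\frac1{4\eta}\sum_ia_iu_i^2 .
\]

Let $g_1,\dots,g_\ell$ be a basis, orthonormal in $L^2(\nu)$, of the restrictions of real polynomials in $\Pi_{2q}$ to the support of $\nu$. Then $\int\sum_jg_j^2\dd\nu=\ell\le2q+1$, so $\sum_jg_j(t_0)^2\le(2q+1)/\gamma$ at some point $t_0$ of the support. By the Cauchy--Schwarz inequality,
\[
r(-t_0)^2\le\frac{2q+1}\gamma\int_0^\infty r(-t)^2\dd\nu(t),
\]
and $y=-t_0$ satisfies \eqref{eq:rigidity}.

If $u=0$ and all $\sigma_i\ne0$, then \eqref{eq:energy} gives $r(\lambda_i)=0$, and hence $p(\lambda_i)=0$, for all $i$. A nonzero functional that vanishes on $\Pi_{4q}$ needs $N\ge4q+2$ points, so $p=r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (i).} Let $m=4q+1$. We may assume $m<M$ and, by Proposition~\ref{prop:lanczos}, $\vv_{m+1}^*f(A)\vb\ne0$. Write $\vv_{m+1}=\pi_m(A)\vb$ and put
\[
\sigma(g)=\pm\vv_{m+1}^*g(A)\vb,\qquad\text{that is,}\qquad\sigma_i=\pm w_i^2\pi_m(\lambda_i).
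\]
This functional vanishes on $\Pi_{4q}$. By Proposition~\ref{prop:lanczos}, one choice of sign satisfies the hypotheses of Lemma~\ref{lem:rigidity}, with $\gamma=|\vv_{m+1}^*f(A)\vb|$. Apply that lemma with $a_i=w_i^2$ and $\eta=\eps$. Then
\[
\sum_i\phi_iw_i\vu_i=f(A)\vb\pm\eps\vv_{m+1},
\]
so the hypothesis of Lemma~\ref{lem:relation} holds with $2\eps$ in place of $\eps$. Use it at the point $y$ given by Lemma~\ref{lem:rigidity}. As the $\phi_i$ are real, we may replace $p$ by its real part. Combining \eqref{eq:relation} and \eqref{eq:rigidity} gives
\[
\delta^2\le\frac{2q+1}{4\gamma\eps}\,(2q+1)(2\eps)^2 .
\]
Thus $\gamma\le(2q+1)^2\eps/\delta^2$, and Proposition~\ref{prop:lanczos} gives \eqref{eq:main1}.

\medskip
\emph{Part (ii).} The first inequality in \eqref{eq:main2} is contained in Proposition~\ref{prop:lanczos}. For the second, assume $\gamma:=E_{4q}>0$ and let $N=4q+2$. Proposition~\ref{prop:standard}(b) gives a functional $\sigma$ on $N$ distinct eigenvalues, numbered $\lambda_1,\dots,\lambda_N$, which satisfies the hypotheses of Lemma~\ref{lem:rigidity}. It has $\sum_i|\sigma_i|=1$, no zero coefficient, and $\sigma(f)=\gamma$. Apply the lemma with $a_i=|\sigma_i|$ and $\eta=\eps\sqrt{n/N}$, so that $|\phi_i-f(\lambda_i)|=\eta$.

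The map $(p,r)\mapsto u\in\R^N$ is injective, and hence bijective by dimension. So there are linear functionals $\alpha,\beta$ on $\R^N$ with $p(y)=\alpha(u)$ and $r(y)=\beta(u)$. The pair $(p,r)=(1,0)$ and \eqref{eq:rigidity} show that
\begin{equation}\label{eq:beta}
\beta(1,\dots,1)=0,\qquad|\beta(u)|\le\sqrt{\frac{2q+1}{4\gamma\eta}}\ \|u\|_\infty .
\end{equation}

Extend the algorithm to all nonzero input vectors by normalizing the input and rescaling the output. Add a further eigenvalue $\lambda_0=y$ to $\lambda_1,\dots,\lambda_n$, and let $\phi_0\ge1$ be a parameter. For $j=0,\dots,N$, experiment $j$ uses the eigenvalues with indices in $\{0,\dots,n\}\setminus\{j\}$, the weight $1$, and a standard complex Gaussian vector $\vw$. With $S_j=\{0,\dots,N\}\setminus\{j\}$, its label has the two components
\[
\theta_1=\sum_{i\in S_j}\big(\phi_i|w_i|^2-\re\overline{w_i}\xi_i\big),\qquad\theta_2=\sum_{i\in S_j}|w_i|^2 .
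\]
Take $\Xi$ near $I$ and $s$ near $0$, and integrate over $(w_i,Y_i)$ row by row. A row $i\in S_j$ contributes $\pi^{q+1}/\Delta(\lambda_i,\phi_i)$, where
\[
\Delta(z,\phi)=\det\Big(H(z)+(1+s_2+s_1\phi)\ve_1\ve_1^T-\tfrac{s_1}2\big(\ve_1\ve_{q+2}^T+\ve_{q+2}\ve_1^T\big)\Big).
\]
The rows $i>N$ are the same in all experiments. Hence $\Lap_j=Z\Delta(\lambda_j,\phi_j)$ with $Z>0$ independent of $j$. The function $\Delta$ is affine in $\phi$, and by \eqref{eq:minors} its two coefficients are real polynomials in $\Pi_{2q}$.

Let $u_j(\phi_0)$ be the probability, in experiment $j$, of the event
\begin{equation}\label{eq:event}
|\theta_1|\le B:=\frac\eta2\Big(\frac Nn\|\vw\|^2+3\theta_2\Big).
\end{equation}
This event depends only on $(\Gamma,\theta)$. By Lemma~\ref{lem:transfer}, for each $\phi_0$ there are real $p,r\in\Pi_{2q}$ with $u_j(\phi_0)=p(\lambda_j)+\phi_jr(\lambda_j)$ for $j=0,\dots,N$. With $u=(u_1,\dots,u_N)$, this says
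\begin{equation}\label{eq:exchange}
u_0=\alpha(u(\phi_0))+\phi_0\,\beta(u(\phi_0)).
\end{equation}
The number $u_0$ does not depend on $\phi_0$. If the algorithm succeeds in experiment $0$, then $|\theta_1|\le\eps\|\vw\|\sqrt{\theta_2}+\eta\theta_2\le B$. Therefore $u_0\ge\delta$.

Next let $j\ge1$. The run of the algorithm does not depend on $\phi_0$, which only occurs in the label. For a fixed run, \eqref{eq:event} holds for $\phi_0$ in an interval of length $2B/|w_0|^2$. We have $B\le B'+2\eta|w_0|^2$, where $B'$ is independent of $w_0$ and $\E B'\le2\eta N$. Also $\Prob(|w_0|^2\le t)\le t$. Jensen's inequality in $B'$ gives, for $R\ge1$,
\begin{equation}\label{eq:average}
\int_1^Ru_j(\phi_0)\dd\phi_0\le4\eta+\E\min\Big\{R,\frac{4\eta N}{|w_0|^2}\Big\}\le4\eta+1+4\eta N\log R .
\end{equation}

Divide \eqref{eq:exchange} by $\phi_0$ and integrate:
\[
\delta\log R\le\alpha\Big(\int_1^R\frac{u(\phi_0)}{\phi_0}\dd\phi_0\Big)+\beta\Big(\int_1^Ru(\phi_0)\dd\phi_0\Big).
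\]
For every fixed $R_0\ge1$, the entries of the first integral are at most $\log R_0+R_0^{-1}\int_1^Ru_j\dd\phi_0$. By \eqref{eq:average}, the first term is therefore $o(\log R)$ as $R\to\infty$. By \eqref{eq:beta}, we may subtract $2\eta N\log R$ from each entry of the second integral. The entries then have modulus at most $2\eta N\log R+O(1)$. Letting $R\to\infty$ yields
\[
\delta\le2\eta N\sqrt{\frac{2q+1}{4\gamma\eta}} .
\]
Hence $\gamma\le N^2(2q+1)\eta/\delta^2=2^{3/2}\sqrt n\,(2q+1)^{5/2}\eps/\delta^2$, which proves \eqref{eq:main2}.
\end{proof}

\begin{remark}\label{rem:multiplicity}
In part (i), only the eigenvalues that occur in $\vb$ have to be multiple, and $\kappa(A)$ may be replaced by the ratio of the largest to the smallest of them. The hypothesis places no restriction on the behavior of the Lanczos method. For any $(A,\vb)$, the pair $(A\oplus A,\vb\oplus0)$ satisfies it and has the same Lanczos coefficients and the same errors. Every Lanczos convergence curve is thus covered by an instance of dimension $2M$.
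\end{remark}

\begin{remark}\label{rem:real}
The proofs use complex Gaussian integrals, which produce determinants without square roots. Results for real symmetric matrices follow by identifying $\C^n$ with $\R^{2n}$. This doubles all multiplicities, and one real product costs one complex product. A real algorithm for a Haar orthogonal rotation of the doubled instance yields an algorithm in the sense of Definition~\ref{def:algorithm}, which draws and applies that rotation itself. So our theorems also hold over $\R$ when all multiplicities are even and at least twice as large as stated.
\end{remark}

\section{Extension to other function classes}\label{sec:extension}

We first consider functions of the form
\begin{equation}\label{eq:extended}
f(z)=a\pm\int_0^\infty\Big(\frac1{z+t}-\frac1{1+t}\Big)\dd\mu(t),\qquad a\in\R,\quad\mu\ge0,\quad\int_0^\infty\frac{\dd\mu(t)}{(1+t)^2}<\infty .
\end{equation}
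This class contains $\log z$. It also contains the functions $zg(z)$ with $g$ Stieltjes that are studied in \cite{Schweitzer25}, such as $z^\alpha$ for $0<\alpha<1$, because
$\frac z{z+t}-\frac1{1+t}=-t\big(\frac1{z+t}-\frac1{1+t}\big)$.

\begin{theorem}\label{thm:extended}
Theorem~\ref{thm:main} holds for every function of the form \eqref{eq:extended}.
\end{theorem}

\begin{proof}
Changing the sign of $f$ and of the output, we may take the plus sign. The representation \eqref{eq:stieltjes} was used only for the interpolation error in Proposition~\ref{prop:lanczos} and for \eqref{eq:nu}, which also fixes the sign of $\sigma(f)$. Terms that are constant in $z$ contribute to neither, since interpolation reproduces constants and $\sigma$ vanishes on $\Pi_{4q}$. The integrands in both formulas are $O((1+t)^{-2})$, so both remain valid.
\end{proof}

For general $f$, such as the exponential or the sign function, there is no positivity to exploit. We instead invert the polynomial $r$ of Lemma~\ref{lem:relation} near the point $y$, and join the resulting local approximations. The conclusion concerns the best approximation from the Krylov subspace.

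\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $A$ be Hermitian with all eigenvalues of multiplicity at least three, let $\|\vb\|=1$, let $f:\spec(A)\to\C$ be arbitrary and let $0<\eps\le\frac12$. If an algorithm with $q$ products attains error $\eps\|f(A)\vb\|$ with probability $\frac12$ on $(f,A,\vb)$, then
\[
\min_{\vx\in\spK_m(A,\vb)}\|f(A)\vb-\vx\|\le C(q+1)^2\,\eps\,\|f(A)\vb\|\qquad\text{for all }m>Cq\log(1/\eps).
\]
\end{theorem}

\begin{proof}
We may assume $\|f(A)\vb\|=1$. Let $\Sigma=\{\lambda_1,\dots,\lambda_M\}$, and let $\mathcal B$ be the set of real polynomials in $\Pi_{2q}$ that map $\Sigma$ into $[0,1]$. Put $y_0=y_1=\min\Sigma$. Given $y_j$ with $j\ge1$, let $y_{j+1}$ be the smallest point of $\Sigma$ to the right of $y_j$ such that
\[
|P(y_{j+1})-P(y_j)|\ge\tfrac14\quad\text{for some }P\in\mathcal B .
\]
If there is no such point, set $J=j$ and $y_{J+1}=\infty$, and stop. Let $I_j=\Sigma\cap[y_{j-1},y_{j+1})$ for $j=1,\dots,J$.

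\emph{A partition of unity.} Let $0<\eta\le\frac12$. For $1\le j<J$, let $S_j$ be the polynomial that Proposition~\ref{prop:step} provides for the points $y_j<y_{j+1}$. Put $S_0=1$, $S_J=0$ and $\chi_j=S_{j-1}-S_j$. The $\chi_j$ have degree at most $2C_0q\log(1/\eta)$ and satisfy
\[
\sum_{j=1}^J\chi_j=1,\qquad|\chi_j|\le1\text{ on }\Sigma,\qquad|\chi_j|\le\eta\text{ on }\Sigma\setminus I_j .
\]
Moreover $\chi_j(y_j)\ge1-2\eta$, and $|\chi_j(y_l)|\le\eta$ for $1\le l\le J$ with $l\ne j$. For $\eta=1/(J+2)$, the matrix $(\chi_j(y_l))$ is strictly diagonally dominant, so the $\chi_j$ are linearly independent. Thus $J\le1+2C_0q\log(J+2)$, which implies
\begin{equation}\label{eq:J}
J\le C_1(q+1)^{3/2}
\end{equation}
with an absolute constant $C_1$. From now on we take $\eta=\eps$.

\emph{Local inversion.} Apply Lemma~\ref{lem:relation} with $\phi_i=f(\lambda_i)$, once at $y=y_{j-1}$ and once at $y=y_j$. Let $(p_j,r_j)$ be the average of the two pairs. The polynomial $r$ obtained at $y_l$ belongs to $\mathcal B$ and has $r(y_l)\ge\frac12$. By the choice of $y_{l+1}$, it exceeds $\frac14$ on $\Sigma\cap[y_l,y_{l+1})$. Therefore
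\[
r_j\in\mathcal B,\qquad r_j\ge\tfrac18\text{ on }I_j,\qquad\|(p_j+fr_j)(A)\vb\|\le\sqrt{2q+1}\,\eps .
\]
Let $\ell=\lceil8\log(1/\eps)\rceil$ and $Q_j=\sum_{k<\ell}(1-r_j)^k$, so that $Q_jr_j=1-(1-r_j)^\ell$. On $I_j$ we have $0\le Q_j\le8$ and $(1-r_j)^\ell\le\eps$. On $\Sigma\setminus I_j$ we have $|\chi_j|\le\eps$ and $0\le\eps Q_j\le\eps\ell\le8$. Hence, on all of $\Sigma$,
\[
|\chi_jQ_j|\le8,\qquad|\chi_j|(1-r_j)^\ell\le\eps .
\]

The polynomial $p=-\sum_j\chi_jQ_jp_j$ has degree at most $2C_0q\log(1/\eps)+2q\ell$, and
\[
f-p=\sum_{j=1}^J\chi_j(1-r_j)^\ell f+\sum_{j=1}^J\chi_jQ_j\,(p_j+fr_j)\qquad\text{on }\Sigma .
\]
It follows that $\|(f-p)(A)\vb\|\le J(1+8\sqrt{2q+1})\eps$. Together with \eqref{eq:J}, this proves the theorem.
\end{proof}

Conversely, an algorithm in the sense of Definition~\ref{def:algorithm} can store the optimal polynomial and so produce the best approximation from $\spK_m(A,\vb)$ with $m-1$ products. Theorem~\ref{thm:general} therefore determines the number of products that such an instance requires, up to a logarithmic factor and a factor $O(q^2)$ in the accuracy.

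\section{Examples}\label{sec:examples}

Since our results concern all algorithms, we illustrate them with examples that can be worked out analytically.

\begin{example}\label{ex:kappa}
For $q=0$ and $\delta=1$, part (i) of Theorem~\ref{thm:main} gives \eqref{eq:krylovopt} with $m=1$ and $C=c(A)$, which is sharp by \cite[Theorem~2]{CP26}. We show that the order $\sqrt{\kappa(A)}$ is needed for every fixed $q$, even if $4q+1$ is replaced by any other fixed number $m$ of steps.

Let $f(z)=1/z$, fix distinct $\lambda_1,\dots,\lambda_m\in[1,2]$, and take
\[
A=\diag(\eta,\lambda_1,\dots,\lambda_m),\qquad\vb=(1+m\eta)^{-1/2}(1,\sqrt\eta,\dots,\sqrt\eta)^T,
\]
doubled as in Remark~\ref{rem:multiplicity}. As $\eta\to0$, the output $\vb/\eta$ has error $O(\eta^{-1/2})$ and needs no products. By optimality in the $A$-norm, $\vf_m=p(A)\vb/\eta$, where $p\in\Pi_{m-1}$ minimizes
\[
(1-p(\eta))^2+\sum_i\lambda_i\big(p(\lambda_i)-\eta/\lambda_i\big)^2 .
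\]
These minimizers converge to the minimizer $p_0$ for $\eta=0$, which satisfies $p_0(0)(1-p_0(0))=\sum_i\lambda_ip_0(\lambda_i)^2$. If $p_0(0)$ were $1$, then $p_0$ would have $m$ zeros and vanish identically. So $p_0(0)\ne1$, and the first component of the Lanczos error has order $\eta^{-1}$. The ratio of the two errors is thus at least of order $\eta^{-1/2}$, which is the order of $\sqrt{\kappa(A)}$.
\end{example}

\begin{example}\label{ex:invsqrt}
For $f(z)=z^{-1/2}$, the prefactor in \eqref{eq:main2} can be traded for more steps. Scale $A$ so that $\lambda_{\min}=1$, write $\kappa=\kappa(A)$, and let
\[
\tau_m=\min\Big\{\max_{z\in\spec(A)}|r(z)|:\ r\in\Pi_m,\ r(0)=1\Big\}.
\]
We claim that
\begin{equation}\label{eq:tau}
\frac{\tau_m}{\kappa\sqrt{\pi n}}\le E_{m-1}\le\tau_m .
\end{equation}
We may assume that $A$ has more than $m$ distinct eigenvalues, since otherwise all terms vanish. The optimal $r$ then equioscillates at $m+1$ eigenvalues $x_0,\dots,x_m$. Its zeros are positive, so $r(-t)\ge1$ for $t\ge0$. Interpolation of $f$ at these zeros has the error $\int\frac{r(z)\dd\mu(t)}{r(-t)(z+t)}$, which is at most $\tau_mf(1)=\tau_m$ in modulus on $\spec(A)$.

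For the lower bound, let $\sigma$ be the divided difference at the $x_i$, scaled so that $\sum_i|\sigma_i|=1$ and $\sigma(1/z)>0$. Then $\sigma(1/z)=\sigma(r/z)\ge\tau_m/\kappa$ and
\[
\sigma\Big(\frac1{z+t}\Big)=\sigma\Big(\frac1z\Big)\prod_{i=0}^m\frac{x_i}{x_i+t}\ge\frac{\tau_m}\kappa\,e^{-nt}.
\]
Integrating against $\dd\mu(t)=\pi^{-1}t^{-1/2}\dd t$ and using $E_{m-1}\ge\sigma(f)$ proves \eqref{eq:tau}.

Suppose that an algorithm with $q$ products attains error $\eps$ with probability $\frac12$ for a random vector. Either $\tau_{4q+1}=0$, or $4q+2\le n$. In both cases \eqref{eq:main2} and \eqref{eq:tau} give
\begin{equation}\label{eq:taubound}
\tau_{4q+1}\le4\kappa n^{7/2}\eps .
\end{equation}
Since $\tau_{2m}\le\tau_m^2$, the Lanczos error after $8q+2$ steps is at most $16\kappa^{5/2}n^7\eps^2$. So for every positive definite $A$ and every $\eps\le(16\kappa^{5/2}n^7)^{-1}$, Lanczos reaches the \emph{same} error $\eps$ for \emph{every} unit vector within $8q+2$ steps.
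\end{example}

\begin{example}\label{ex:equispaced}
Let $A=\diag(1,2,\dots,n)$ and $f(z)=z^{-1/2}$, with a random vector. For $n=100$ this is a test problem of \cite{Schweitzer25}, on which Lanczos converges superlinearly. For this spectrum, the least $m$ with $\tau_m\le\eta$ is $\Theta\big(\sqrt{n\log(1/\eta)}\big)$ when $2^{-n}\le\eta\le\frac13$. This is the univariate form of the known approximate degree of the OR function \cite{BCWZ99}.

For $\eps\le n^{-9}$, inequality \eqref{eq:taubound} gives $\tau_{4q+1}\le4\sqrt\eps$. On the other hand, the Lanczos error after $m$ steps is at most $\sqrt n\,\tau_m$. For $2^{-n}\le\eps\le n^{-9}$, the optimal number of products among all randomized algorithms is therefore
\[
\Theta\big(\sqrt{n\log(1/\eps)}\big),
\]
and Lanczos attains it. The worst case estimate $\sqrt{\kappa(A)}\log(1/\eps)$ is too large here by a factor $\sqrt{\log(1/\eps)}$.
\end{example}

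\section{Conclusions}\label{sec:conclusions}

We have shown that the near instance optimality of the Lanczos method for Stieltjes and related functions persists when the competitor may use any adaptive randomized matrix--vector algorithm. Up to an explicit factor in the error, such an algorithm saves at most a factor four in the number of products, even if it knows the spectrum. For arbitrary functions, it saves at most a logarithmic factor over the best Krylov approximation.

Several cases are not settled. For a prescribed vector $\vb$ we need multiple eigenvalues, and for general $f$ we need multiplicity three. Over the reals we also need the multiplicities to be even. We do not know whether these hypotheses can be dropped, or whether the logarithm in Theorem~\ref{thm:general} is necessary. The dependence on $\kappa(A)$ in part (i) of Theorem~\ref{thm:main} has the right order by Example~\ref{ex:kappa}, but we do not claim that the factor four or the powers of $q$ are optimal.

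\appendix
\section{Polynomials on finite sets}\label{app:polynomials}

We first record two classical facts.

\begin{proposition}\label{prop:standard}
Let $\Sigma\subset\R$ be finite and $k\ge0$.
\begin{enumerate}
\item[(a)] There is a set $F\subseteq\Sigma$ of at most $k+1$ points such that $\max_\Sigma|P|\le\sum_{z\in F}|P(z)|$ for all $P\in\Pi_k$.
\item[(b)] Let $\Sigma=\spec(A)\subset(0,\infty)$, let $f$ be real and let $E_k>0$. Then there is a functional $\sigma(g)=\sum_i\sigma_ig(\lambda_i)$ on $k+2$ distinct points of $\Sigma$, with nonzero real coefficients, such that $\sum_i|\sigma_i|=1$, $\sigma$ vanishes on $\Pi_k$, $|\sigma(f)|=E_k$, and $\sigma\big(\frac1{z+t}\big)>0$ for $t\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\Sigma$ has at most $k+1$ points, take $F=\Sigma$. Otherwise take Fekete points, that is, $k+1$ points of $\Sigma$ that maximize the modulus of the Vandermonde determinant. Their Lagrange polynomials are ratios of such determinants, so they are bounded by one on $\Sigma$.

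(b) By the alternation theorem \cite{Rivlin81}, the error of the best approximation takes the values $\pm E_k$ with alternating signs at $k+2$ points. The divided difference at these points vanishes on $\Pi_k$, has nonzero coefficients of alternating sign, and maps $1/(z+t)$ to $(-1)^{k+1}/\prod_i(\lambda_i+t)$. A suitable multiple of it has all the stated properties.
\end{proof}

The next result says that if a bounded polynomial distinguishes two points of $\Sigma$, then a polynomial of comparable degree separates everything to their left from everything to their right. No regularity of $\Sigma$ is needed.

\begin{proposition}\label{prop:step}
There is an absolute constant $C_0$ with the following property. Let $\Sigma\subset\R$ be finite, let $P\in\Pi_d$ be real with $0\le P\le1$ on $\Sigma$, and let $y<y'$ be points of $\Sigma$ with $|P(y')-P(y)|\ge\frac14$. For $0<\eta\le\frac12$ there is a real polynomial $S$ of degree at most $C_0d\log(1/\eta)$ such that, for $z\in\Sigma$,
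\[
0\le S(z)\le1,\qquad S(z)\le\eta\ \text{ if }z\le y,\qquad S(z)\ge1-\eta\ \text{ if }z\ge y' .
\]
\end{proposition}

\begin{proof}
After an affine change of variable, $y=0$ and $y'=1$. For real $z$, factor
\[
1+(P(z)-P(0))^2=|G(z)|^2,\qquad G(z)=\prod_k(1-z/\zeta_k),\quad\im\zeta_k<0 .
\]
Then $G\in\Pi_d$ and $|G|^2\le2$ on $\Sigma$. On the real line $|G|^2$ has a minimum at $0$, so $\sum_k\re\zeta_k^{-1}=0$. Hence
\[
\frac{17}{16}\le|G(1)|^2=\prod_k\big(1-2\re\zeta_k^{-1}+|\zeta_k|^{-2}\big)\le\exp\Big(\sum_k|\zeta_k|^{-2}\Big),
\]
and $\sum_k|\zeta_k|^{-2}\ge\frac1{17}$. For $t\ge12$ we have $|\zeta_k-\iu t|^2\ge|\zeta_k|^2+t^2$, and so
\[
|G(\iu t)|^2\ge\prod_k\big(1+t^2|\zeta_k|^{-2}\big)\ge1+\frac{t^2}{17}\ge8 .
\]
Thus $|G(z)/G(\iu t)|\le\frac12$ for $z\in\Sigma$. For real $z$ define
\[
g(z)=\int_{12}^\infty z\,\Big|\frac{1-G(z)/G(\iu t)}{z-\iu t}\Big|^2\dd t .
\]
The integrand is a real polynomial in $z$ of degree less than $2d$, and the integral converges for every real $z$. So $g\in\Pi_{2d}$. Since $\int_{12}^\infty z/(z^2+t^2)\dd t=\arctan(z/12)$, on $\Sigma$ the value $g(z)$ equals $\arctan(z/12)$ times a factor in $[\frac14,\frac94]$. Hence, on $\Sigma$, we have $|g|\le4$, with $g\le0$ for $z\le0$ and $g\ge\frac1{50}$ for $z\ge1$.

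Put $v=(g+4)/8$. Then $v$ maps $\Sigma$ into $[0,1]$, with $v\le\frac12$ for $z\le0$ and $v\ge\frac12+\frac1{400}$ for $z\ge1$. Let
\[
S=\sum_{j>\ell(\frac12+\frac1{800})}\binom\ell jv^j(1-v)^{\ell-j}.
\]
By Hoeffding's inequality, $S$ has the required properties once $\exp(-2\ell/800^2)\le\eta$. Its degree is at most $2d\ell$.
\end{proof}

\end{document}
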